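\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{upgreek}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bh}{{\boldsymbol{h}}}
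\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Linf}{\mathsf{L}^{\!\infty}}
\newcommand{\Ttau}{T^{\tau}}
\newcommand{\TtauInn}{T^{\tau}_{\operatorname{Inn}}}
\newcommand{\TtauAInn}{T^{\tau}_{\overline{\operatorname{Inn}}}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\barbigotimes}{\overline{\bigotimes}}

\numberwithin{equation}{section}

\title[Compact quantum groups with $\mathsf{L}^{\!\infty}(\mathbb{G})$ of type $\mathrm{III}$]{A short construction of compact quantum groups with $\mathsf{L}^{\!\infty}(\mathbb{G})$ an injective factor of type $\mathrm{III}$}
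\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krajczok and So{\l}tan proved that the injective factor of type $\mathrm{III}_\lambda$, $\lambda\in\left]0,1\right]$, is the von Neumann algebra of uncountably many compact quantum groups, and that uncountably many injective factors of type $\mathrm{III}_0$ come from compact quantum groups as well. We give a short proof of this theorem. Our quantum groups depend on a sequence of numbers and on a countable dense subgroup $\Gamma$ of the infinite torus. The von Neumann algebra is an explicit Araki-Woods factor which depends only on the sequence, while $\Gamma$ is the group of one-dimensional representations. In particular, each of our type $\mathrm{III}_0$ factors is also shared by continuum many compact quantum groups.

The last two sections are complements. They contain the values of the scaling invariants of the examples and a shortened argument excluding direct summands of type $\mathrm{I}_\infty$ which are factors.
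\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every compact quantum group $\GG$ comes with a von Neumann algebra $\Linf(\GG)$, and one would like to know which factors occur in this way and how much of $\GG$ they remember. For injective factors of type $\mathrm{III}$ with separable predual these questions were taken up by Krajczok and So{\l}tan in \cite{KS}. They showed that for every $\lambda\in\left]0,1\right]$ the factor of type $\mathrm{III}_\lambda$ is $\Linf(\GG)$ for uncountably many non-isomorphic $\GG$, and that uncountably many factors of type $\mathrm{III}_0$ are of the form $\Linf(\GG)$. In this paper we give a short proof of their theorem (Theorem \ref{main}). It yields slightly more: each of our type $\mathrm{III}_0$ factors comes from continuum many quantum groups, where \cite[Remark 5.10]{KS} provides countably many.

The subject goes back to Fima \cite{Fima}, who found non-compact quantum groups whose algebras are factors of all types $\mathrm{III}_\lambda$ and recognized these algebras as infinite tensor products of type $\mathrm{I}$ factors. In the compact case Krajczok and Wasilewski \cite[Section 4.2]{KW} removed the center of $\Linf(\SU_q(2))$ by taking a crossed product with rotations, and obtained the injective factor of type $\mathrm{II}_\infty$. The proof in \cite{KS} starts from infinite products of their quantum groups. The type is found by means of a general theorem on centers of centralizers and the spectral theory of infinite tensor products of unbounded operators. Uncountable families are then produced by a second crossed product, whose factoriality and type require a separate analysis, and are told apart by determining which scaling automorphisms are inner. The referee of \cite{KS} pointed out that this last step can be shortened with an invariant of Vaes \cite{Vaes} which involves group-like unitaries (see \cite[Remark 5.2]{KS}).

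We keep the raw material of \cite{KW,KS}, namely $\SU_q(2)$, rotations and infinite products, but we take a single crossed product, by an arbitrary countable dense subgroup $\Gamma\subset\TT^\NN$. The resulting algebra splits, together with its Haar measure, as
\[
\Linf(\GG)\cong\biggl(\barbigotimes_{n=1}^\infty\B(\ell^2)\biggr)\vtens\bigl(\Linf(\TT^\NN)\rtimes\Gamma\bigr).
\]
The first factor does not involve $\Gamma$, and the second is the injective factor of type $\mathrm{II}_1$ for every $\Gamma$. Hence the type is computed once, for an infinite tensor product of type $\mathrm{I}$ factors. There the modular operator is diagonal on matrix units, and factoriality of the centralizer follows by permuting the legs. On the other hand $\Gamma$ is the group of group-like unitaries of $\GG$, so non-isomorphic groups give non-isomorphic quantum groups. Neither the scaling group nor any outerness argument is needed, and no result proved in \cite{KS} or \cite{KW} is used.

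The paper is arranged as follows. In Section \ref{sectFactors} we find the types of the relevant tensor products, in Section \ref{sectQG} we construct the quantum groups, and in Section \ref{sectMain} we put the two together. This completes the proof of the theorem. Section \ref{sectScaling} shows that the same construction realizes the values of the scaling invariants which were used in \cite{KS} to distinguish the examples. Section \ref{sectTypeI} is independent of the rest and shortens the proof of the type $\mathrm{I}$ result of \cite{KS}.

\subsection{Notation and conventions}\hspace*{\fill}

Our reference for compact quantum groups is \cite[Chapter 1]{NT}. We write $\Pol(\GG)$ for the Hopf $*$-algebra of matrix elements of finite-dimensional representations, $\bh$ for the Haar measure, and $\Linf(\GG)$ for the von Neumann algebra generated by $\Pol(\GG)$ in the G.N.S.~representation of $\bh$. The unitaries $v\in\Linf(\GG)$ with $\Delta(v)=v\tens v$ are called \emph{group-like}. They are the one-dimensional unitary representations of $\GG$, so they lie in $\Pol(\GG)$. They form a group $\Gr(\GG)$, and an isomorphism of quantum groups restricts to an isomorphism of these groups.

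The symbol $\ell^2$ stands for $\ell^2(\ZZ_+)$, with standard basis $(\xi_k)_{k\geq0}$ and matrix units $e_{i,j}$. For a faithful normal state $\ph$ on a von Neumann algebra $\rN$ we denote by $\sigma^\ph$, $\nabla_{\!\ph}$ and $\rN_\ph$ the modular group, the modular operator and the centralizer, and we put $\|x\|_2=\ph(x^*x)^{1/2}$. Finally $\rR$ is the injective factor of type $\mathrm{II}_1$ with separable predual and $\tr$ is its tracial state.

\section{Araki-Woods factors and their invariants}\label{sectFactors}

We use the following standard facts about the invariants $S$ and $T$ of Connes \cite{Connes}. All factors in this section have separable predual.
\begin{itemize}
\item[(F1)] A factor $\rN$ is of type $\mathrm{III}_\lambda$, $\lambda\in\left]0,1\right[$, when $S(\rN)=\{0\}\cup\lambda^\ZZ$, and of type $\mathrm{III}_1$ when $S(\rN)=\RR_{\geq0}$. If $\rN_\ph$ is a factor then $S(\rN)=\Sp\nabla_{\!\ph}$ (\cite[Theorem 28.3]{Stratila}).
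\item[(F2)] The group $T(\rN)=\{t\in\RR\,|\,\sigma^\ph_t\text{ is inner}\}$ does not depend on $\ph$. It equals $\RR$ if $\rN$ is semifinite, and it is discrete if $\rN$ is of type $\mathrm{III}_\lambda$ with $\lambda>0$ (\cite{Connes}).
\item[(F3)] An infinite tensor product of factors with respect to faithful normal states $\ph_n$ is a factor, and the product state is faithful with modular group $\bigotimes_n\sigma^{\ph_n}_t$. For unitaries $v_n$ in the centralizers of the $\ph_n$, the automorphism $\bigotimes_n\Ad(v_n)$ is inner if and only if $\sum_n\bigl(1-|\ph_n(v_n)|\bigr)<+\infty$ (\cite[XIV.1.10, XIV.1.11, XIV.1.13]{Takesaki3}).
\item[(F4)] Injectivity passes to tensor products, to closures of increasing unions and to crossed products by abelian groups. The injective factor of type $\mathrm{II}_1$, and that of type $\mathrm{III}_\lambda$ for each $\lambda\in\left]0,1\right]$, is unique up to isomorphism (\cite{ConnesInj,Haagerup}).
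\end{itemize}

For $\lambda\in\left]0,1\right[$ let $d_\lambda=(1-\lambda)\diag(1,\lambda,\lambda^2,\dotsc)$ and let $\omega_\lambda=\Tr(d_\lambda\,\cdot\,)$ be the corresponding state on $\B(\ell^2)$. Its modular group is $\Ad(d_\lambda^{\ii t})$. Given a sequence $\bl=(\lambda_n)_{n\in\NN}$ in $\left]0,1\right[$ we put
\[
(\rM_\bl,\omega)=\barbigotimes_{n=1}^\infty\bigl(\B(\ell^2),\omega_{\lambda_n}\bigr),\qquad
(\rN_\bl,\ph)=(\rM_\bl\vtens\rR,\,\omega\tens\tr).
\]
Then $\rN_\bl$ is an injective factor with separable predual. It is one of the factors studied by Araki and Woods \cite{AW}. The next two propositions belong to the classical theory of these factors, and we prove both in full.

\subsection{Types \texorpdfstring{$\mathrm{III}_\lambda$}{III lambda} with \texorpdfstring{$\lambda>0$}{lambda>0}}\hspace*{\fill}

The permutation argument below is that of the Hewitt-Savage zero-one law (\cite{HS}, cf.~\cite{Stormer}).

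\begin{proposition}\label{propS}
If every term of $\bl$ is repeated infinitely often, then $S(\rN_\bl)$ is the closure in $\RR_{\geq0}$ of the multiplicative group generated by $\{\lambda_n\}_{n\in\NN}$. In particular, $\rN_\bl$ is of type $\mathrm{III}_\lambda$ for $\bl=(\lambda,\lambda,\dotsc)$ and of type $\mathrm{III}_1$ for $\bl=\bigl(\tfrac12,\tfrac13,\tfrac12,\tfrac13,\dotsc\bigr)$.
\end{proposition}

\begin{proof}
The elements $(e_{i_1,j_1}\tens\dotsm\tens e_{i_m,j_m}\tens\I^{\tens\infty})\tens r$, with $m\in\NN$ and $r\in\rR$, span a dense subspace of the G.N.S.~space of $\ph$. They are eigenvectors of $\nabla_{\!\ph}$ with eigenvalues $\lambda_1^{i_1-j_1}\dotsm\lambda_m^{i_m-j_m}$. Hence $\Sp\nabla_{\!\ph}$ is the closure described in the statement, and by (F1) it suffices to show that $(\rN_\bl)_\ph$ is a factor.

Let $x$ be central in $(\rN_\bl)_\ph$ with $\ph(x)=0$. Since $x$ commutes with $\I\tens\rR$, it belongs to $\rM_\bl\tens\I$, which we identify with $\rM_\bl$. Take any $y\in\rM_\bl$ which is supported on finitely many legs, say the first $m$, and satisfies $\omega(y)=0$. Choose distinct $n_1,\dotsc,n_m>m$ with $\lambda_{n_k}=\lambda_k$, and let $w\in\rM_\bl$ be the unitary which exchanges the $k$-th and the $n_k$-th copy of $\ell^2$ for $k=1,\dotsc,m$. It commutes with $d_{\lambda_1}\tens\dotsm\tens d_{\lambda_l}$, where $l=\max_kn_k$, so it lies in the centralizer. Therefore $wxw^*=x$ and $\Ad(w)$ preserves $\|\cdot\|_2$. The elements $y$ and $wyw^*$ are supported on disjoint sets of legs, so $\omega(y^*wyw^*)=|\omega(y)|^2=0$. Consequently
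\[
\sqrt2\,\|y\|_2=\|y-wyw^*\|_2\leq\|y-x\|_2+\|w(x-y)w^*\|_2=2\|x-y\|_2.
\]
Such elements $y$ approximate $x$ in $\|\cdot\|_2$, and so $x=0$.

For the last assertion note that $2^\ZZ3^\ZZ$ is dense in $\RR_{\geq0}$, because $\log2/\log3$ is irrational.
\end{proof}

\subsection{Type \texorpdfstring{$\mathrm{III}_0$}{III0}}\hspace*{\fill}

As in \cite[Section 4.3]{KS} we use factorials to force $\QQ\subset T$. Our factors are indexed by sets of integers, which makes them easy to separate. Put $\mu_k=\exp\bigl(-2\pi(2k)!\bigr)$. For an infinite set $A\subset\NN$ let $\bl(A)$ be the sequence which lists the numbers $\mu_k$, $k\in A$, with $\mu_k$ repeated $\lceil\mu_k^{-1}\rceil$ times.

\begin{proposition}\label{propT}
The factor $\rN_{\bl(A)}$ is of type $\mathrm{III}_0$. If $\rN_{\bl(A)}\cong\rN_{\bl(A')}$ then $A$ and $A'$ differ by a finite set.
\end{proposition}

\begin{proof}
Summing a geometric series we get
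\[
\bigl|\omega_\lambda(d_\lambda^{\ii t})\bigr|=\frac{1-\lambda}{|1-\lambda^{1+\ii t}|}
=\Bigl(1+\frac{4\lambda}{(1-\lambda)^2}\sin^2\bigl(\tfrac t2\log\lambda\bigr)\Bigr)^{-1/2}.
\]
For $c_n\geq0$ the series $\sum_n\bigl(1-(1+c_n)^{-1/2}\bigr)$ and $\sum_nc_n$ converge or diverge together. Moreover $\mu_k\leq\frac12$ and $1\leq\lceil\mu_k^{-1}\rceil\mu_k\leq2$. Thus (F3), with $\rR$ treated as one more leg carrying the unitary $\I$, gives
\begin{equation}\label{eqT}
T\bigl(\rN_{\bl(A)}\bigr)=\Bigl\{t\in\RR\,\Big|\,\sum_{k\in A}\sin^2\bigl(\pi(2k)!\,t\bigr)<+\infty\Bigr\}.
\end{equation}
This group contains $\QQ$, since for rational $t$ almost all terms vanish.

For $B\subset\NN$ let $t_B=\frac12\sum_{j\in B}\frac1{(2j)!}$, and consider the sum $(2k)!\,t_B$. Its terms with $j<k$ are integers. The term with $j=k$, present when $k\in B$, is $\frac12$. The terms with $j>k$ add up to a number $\eps_k$ with $0\leq\eps_k\leq\frac12\sum_{i\geq1}(2k)^{-2i}\leq k^{-2}$. So $\sin^2\bigl(\pi(2k)!\,t_B\bigr)$ equals $\cos^2(\pi\eps_k)$ for $k\in B$ and is at most $\pi^2k^{-4}$ for $k\notin B$. By \eqref{eqT},
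\[
t_B\in T\bigl(\rN_{\bl(A)}\bigr)\quad\Longleftrightarrow\quad A\cap B\text{ is finite}.
\]
Taking $B=\NN$ we see that $T(\rN_{\bl(A)})\neq\RR$. As this group is not discrete, (F2) shows that the type is $\mathrm{III}_0$. If $\rN_{\bl(A)}\cong\rN_{\bl(A')}$, the choice $B=A\setminus A'$ shows that $A\setminus A'$ is finite, and by symmetry so is $A'\setminus A$.
\end{proof}

\section{Crossed products by dense subgroups of \texorpdfstring{$\TT^\NN$}{the infinite torus}}\label{sectQG}

\subsection{The quantum group \texorpdfstring{$\SU_q(2)$}{SUq(2)}}\label{sectSU}\hspace*{\fill}

For $q\in\left]0,1\right[$ the algebra $\Pol(\SU_q(2))$ is the universal unital $*$-algebra generated by $\alpha$ and $\gamma$ such that
\[
U=\begin{bmatrix}\alpha&-q\gamma^*\\\gamma&\alpha^*\end{bmatrix}
\]
is unitary, and $\Delta(U_{i,j})=\sum_kU_{i,k}\tens U_{k,j}$. We need two results of Woronowicz. First, $\SU_q(2)$ has exactly one irreducible representation in each dimension (\cite{su2}). Second, let $a_q\xi_k=\sqrt{1-q^{2k}}\,\xi_{k-1}$ and $c_q\xi_k=q^k\xi_k$, and let $z\in\Linf(\TT)$ be the identity function. Then
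\[
\pi_q(\alpha)=a_q\tens\I,\qquad\pi_q(\gamma)=c_q\tens z
\]
defines a $*$-homomorphism $\pi_q\colon\Pol(\SU_q(2))\to\B(\ell^2)\vtens\Linf(\TT)$, and the Haar measure is
\begin{equation}\label{eqHaar}
\bh_q=\Bigl(\omega_{q^2}\tens\textstyle\int_\TT\Bigr)\circ\pi_q,
\end{equation}
where $\int_\TT$ is the normalized Lebesgue integral (\cite[Appendix A1]{pseudogroups}).

The range of $\pi_q$ generates $\B(\ell^2)\vtens\Linf(\TT)$. Indeed, the polar decomposition of $\pi_q(\gamma)$ gives $\I\tens z$ and $c_q\tens\I$. The spectral projections of $c_q$ are the $e_{k,k}$, and $a_qe_{k,k}$ is a non-zero multiple of $e_{k-1,k}$ for $k\geq1$.

Note also that for $\zeta\in\TT$ the assignment $\alpha\mapsto\alpha$, $\gamma\mapsto\zeta\gamma$ conjugates $U$ by $\diag(1,\zeta)$. It therefore defines a Hopf $*$-algebra automorphism.

\subsection{The quantum groups \texorpdfstring{$\GG_{\bl,\Gamma}$}{G(lambda,Gamma)} and their algebras}\hspace*{\fill}

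Fix a sequence $\bl$ in $\left]0,1\right[$ and a countable dense subgroup $\Gamma$ of the compact group $\TT^\NN$. Put $q_n=\sqrt{\lambda_n}$ and let $\cA$ be the infinite algebraic tensor product of the Hopf $*$-algebras $\Pol(\SU_{q_n}(2))$. We write $\alpha_n,\gamma_n$ for the generators of the $n$-th leg. Each $g=(g_n)_{n\in\NN}\in\Gamma$ acts on $\cA$ by the Hopf $*$-algebra automorphism which fixes $\alpha_n$ and multiplies $\gamma_n$ by $g_n$. The algebraic crossed product $\cA\rtimes\Gamma=\bigoplus_{g\in\Gamma}\cA u_g$, in which
\begin{equation}\label{eqRel}
u_g\alpha_nu_g^*=\alpha_n,\qquad u_g\gamma_nu_g^*=g_n\gamma_n,
\end{equation}
is thus a Hopf $*$-algebra with $\Delta(xu_g)=\Delta(x)(u_g\tens u_g)$ for $x\in\cA$.

A Hopf $*$-algebra generated by matrix elements of finite-dimensional unitary corepresentations is $\Pol(\GG)$ for a compact quantum group $\GG$ (\cite{DK}, \cite[Theorem 1.6.7]{NT}). This applies to $\cA\rtimes\Gamma$, and we call the resulting quantum group $\GG_{\bl,\Gamma}$. It is an instance of the product and crossed product constructions of Wang \cite{Wang}. Its Haar measure is
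\begin{equation}\label{eqHaarG}
\bh(xu_g)=\delta_{g,1}\Bigl(\bigotimes_n\bh_{q_n}\Bigr)(x),\qquad x\in\cA,\ g\in\Gamma,
\end{equation}
since this functional is unital and invariant.

\begin{theorem}\label{thmSplit}
With $\bl$ and $\Gamma$ as above,
\begin{enumerate}
\item\label{split1} $\bigl(\Linf(\GG_{\bl,\Gamma}),\bh\bigr)\cong(\rN_\bl,\ph)$,
\item\label{split2} $\Gr(\GG_{\bl,\Gamma})=\{u_g\,|\,g\in\Gamma\}\cong\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad \eqref{split1}. Let $\Gamma$ act on $\TT^\NN$ by translations and put $\rQ=\Linf(\TT^\NN)\rtimes\Gamma$. This algebra is generated by the coordinate functions $z_n$ and by unitaries, again denoted $u_g$, with $u_gz_nu_g^*=g_nz_n$. The action is free and preserves the Haar probability measure. It is ergodic, because the Fourier transform of an invariant function is supported on the characters trivial on $\Gamma$, and by density only the trivial character has this property. So the group measure space algebra $\rQ$ is a factor of type $\mathrm{II}_1$, with trace $\tr(fu_g)=\delta_{g,1}\int f$. As $\Gamma$ is countable and abelian, (F4) gives $(\rQ,\tr)\cong(\rR,\tr)$.

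Define a $*$-homomorphism $\pi\colon\cA\rtimes\Gamma\to\rM_\bl\vtens\rQ$ by
\[
\pi(\alpha_n)=a_{q_n}^{(n)}\tens\I,\qquad\pi(\gamma_n)=c_{q_n}^{(n)}\tens z_n,\qquad\pi(u_g)=\I\tens u_g,
\]
where the superscript indicates the leg of $\rM_\bl$. It is well defined: on $\cA$ it is the tensor product of the maps $\pi_{q_n}$, and the relations \eqref{eqRel} hold for the images. By \eqref{eqHaar} and \eqref{eqHaarG} we have $(\omega\tens\tr)\circ\pi=\bh$. By Section \ref{sectSU}, the von Neumann algebra generated by the range of $\pi$ contains every leg of $\rM_\bl$ and every $z_n$. It also contains every $u_g$, so it is $\rM_\bl\vtens\rQ$.

It follows that $\pi$ composed with the G.N.S.~representation of $\omega\tens\tr$ is the G.N.S.~representation of $\bh$. The state $\omega\tens\tr$ is faithful and normal, so $\pi$ extends to a state-preserving isomorphism $\Linf(\GG_{\bl,\Gamma})\cong\rM_\bl\vtens\rQ\cong\rN_\bl$.

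Ad \eqref{split2}. The coalgebra $\Pol(\SU_q(2))$ is a direct sum of matrix coalgebras, one of each size, and the summand of size one is $\CC\I$. As a coalgebra $\cA\rtimes\Gamma$ is $\cA\tens\CC\Gamma$. It is therefore a direct sum of matrix coalgebras, and the summands of size one are the $\CC u_g$. Comparing components in $\Delta(v)=v\tens v$ shows that a group-like element $v$ lies in a single summand. It defines a character of the dual matrix algebra, so this summand has size one. Hence $v=u_g$ for some $g\in\Gamma$.
\end{proof}

\section{Injective type \texorpdfstring{$\mathrm{III}$}{III} factors from compact quantum groups}\label{sectMain}

\begin{theorem}\label{main}
\noindent
\begin{enumerate}
\item\label{main1} For every $\lambda\in\left]0,1\right]$ there are continuum many pairwise non-isomorphic compact quantum groups $\GG$ such that $\Linf(\GG)$ is the injective factor of type $\mathrm{III}_\lambda$ with separable predual.
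\item\label{main2} There are continuum many pairwise non-isomorphic injective factors of type $\mathrm{III}_0$ with separable predual, each of which is $\Linf(\GG)$ for continuum many pairwise non-isomorphic compact quantum groups $\GG$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a non-empty set $P$ of primes, let $\Gamma_P\subset\TT^\NN$ consist of those $g$ which have almost all coordinates equal to $1$ and whose order is a product of powers of primes from $P$. This is a countable subgroup. It is dense, because for any prime $p$ the roots of unity of $p$-power order are dense in $\TT$. It has an element of prime order $p$ exactly when $p\in P$, so the groups $\Gamma_P$ are pairwise non-isomorphic. By Theorem \ref{thmSplit}, for any fixed $\bl$ the continuum many quantum groups $\GG_{\bl,\Gamma_P}$ are pairwise non-isomorphic and all have the von Neumann algebra $\rN_\bl$.

Statement \eqref{main1} now follows from Proposition \ref{propS} and (F4). Statement \eqref{main2} follows from Proposition \ref{propT}, since there are continuum many infinite subsets of $\NN$ and only countably many differ from a given one by a finite set.
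\end{proof}

\begin{remark}
\noindent
\begin{enumerate}
\item Non-injective examples are obtained, as in \cite{KS}, by taking the product with the dual of the free group $\mathbb{F}_2$. This replaces $\rR$ by the factor $\rR\vtens\mathrm{L}(\mathbb{F}_2)$ of type $\mathrm{II}_1$, which does not affect the proofs of Propositions \ref{propS} and \ref{propT}. The group of group-like unitaries becomes $\Gamma_P\times\mathbb{F}_2$, and its torsion still determines $P$.
\item Every $\rN_\bl$ is an Araki-Woods factor. Our construction therefore does not answer the question, raised in \cite{KS}, whether all injective factors of type $\mathrm{III}_0$ come from compact quantum groups.
\end{enumerate}
\end{remark}

\section{The scaling invariants of \texorpdfstring{$\GG_{\bl,\Gamma}$}{G(lambda,Gamma)}}\label{sectScaling}

Recall from \cite[Sections 1.4 and 1.7]{NT} that a finite-dimensional unitary representation $U$ of $\GG$ has a canonical positive invertible operator $\uprho_U$ with $\Tr\uprho_U=\Tr\uprho_U^{-1}$. In an orthonormal basis in which $\uprho_U=\diag(\uprho_1,\uprho_2,\dotsc)$, the modular and scaling groups act by
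\begin{equation}\label{eqST}
\sigma^\bh_t(U_{i,j})=(\uprho_i\uprho_j)^{\ii t}U_{i,j},\qquad\tau_t(U_{i,j})=(\uprho_i/\uprho_j)^{\ii t}U_{i,j}.
\end{equation}
Both groups preserve $\bh$. Following \cite[Definition 5.1]{KS}, let $\Ttau(\GG)$, $\TtauInn(\GG)$ and $\TtauAInn(\GG)$ be the sets of $t\in\RR$ for which $\tau_t$ is respectively trivial, inner, and a limit of inner automorphisms in the topology of pointwise norm convergence on the predual. For a recent general result about the second set see \cite{Krajczok}.

\begin{proposition}\label{propScaling}
Let $\GG=\GG_{\bl,\Gamma}$ and define $\kappa\colon\RR\to\TT^\NN$ by $\kappa(t)=(\lambda_n^{\ii t})_{n\in\NN}$. Then
\[
\Ttau(\GG)=\ker\kappa,\qquad\TtauInn(\GG)=\kappa^{-1}(\Gamma),\qquad\TtauAInn(\GG)=\RR.
\]
\end{proposition}

\begin{proof}
The $\uprho$-operator of the fundamental representation of $\SU_q(2)$ is $\diag(q^{-1},q)$. By \eqref{eqST}, $\tau_t$ fixes all $\alpha_n$ and $u_g$ and multiplies $\gamma_n$ by $\lambda_n^{\ii t}$. This proves the first equality and shows that $\tau_t=\Ad(u_{\kappa(t)})$ whenever $\kappa(t)\in\Gamma$.

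Conversely, let $\tau_t=\Ad(v)$ and identify $\Linf(\GG)$ with $\rM_\bl\vtens\rQ$. Then $\tau_t$ fixes $\rM_\bl$ pointwise and multiplies $z_n$ by $\lambda_n^{\ii t}$. So $v\in\rQ$ and $vz_n=\lambda_n^{\ii t}z_nv$. In the Fourier expansion $v=\sum_gf_gu_g$ this reads $g_nf_g=\lambda_n^{\ii t}f_g$ for all $g$ and $n$. Some $f_g$ is non-zero, and then $\kappa(t)=g\in\Gamma$.

Finally, given $t$, choose $g^{(k)}\in\Gamma$ converging to $\kappa(t)$. Then $\Ad(u_{g^{(k)}})\to\tau_t$ pointwise in norm on $\Pol(\GG)$. All these automorphisms preserve $\bh$, so their canonical implementing unitaries on the G.N.S.~space converge strongly. Normal functionals are vector functionals on this space, and convergence on the predual follows.
\end{proof}

\begin{example}
Let $\bl$ be one of the two sequences named in Proposition \ref{propS}, so that $\ker\kappa$ is $\frac{2\pi}{\log\lambda}\ZZ$ or $\{0\}$. Take a countable subgroup $\Lambda\subset\RR$ and put $\Gamma=\kappa(\Lambda)\Gamma_P$. As $\bl$ is periodic, $\kappa(t)$ lies in $\Gamma_P$ only if $\kappa(t)=1$. Hence
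\[
\TtauInn(\GG_{\bl,\Gamma})=\Lambda+\ker\kappa.
\]
These are the values found in \cite[Section 5.1]{KS}. In particular, the quantum groups in Theorem \ref{main}\eqref{main1} can also be chosen so that $\TtauInn$ distinguishes them.
\end{example}

\section{Direct summands of type \texorpdfstring{$\mathrm{I}$}{I}}\label{sectTypeI}

The next result is \cite[Theorem 6.1]{KS}. From its original proof we borrow the idea of applying a column of a representation with symmetric $\uprho$-spectrum to the top eigenspace of the density of $\bh$. Taking tensor powers lets us finish by counting dimensions, without implementing the scaling group.

\begin{theorem}
Let $\GG$ be a compact quantum group. If $\B(\sK)$ is a direct summand of $\Linf(\GG)$ then $\dim\sK<\infty$.
\end{theorem}

\begin{proof}
Let $p\neq0$ be the unit of $\B(\sK)$. On $\B(\sK)$ we have $\bh=\Tr(D\,\cdot\,)$ and $\sigma^\bh_t=\Ad(D^{\ii t})$ for an injective positive trace-class operator $D$. Let $e$ be the projection onto the eigenspace of $D$ for the eigenvalue $\|D\|$; it has finite rank. Each $\tau_t(p)$ is a minimal central projection, so the continuous function $t\mapsto\bh(p\tau_t(p))$ takes only the values $0$ and $\bh(p)$. Hence $\tau_t(p)=p$. On $\B(\sK)$ the automorphism $\tau_t$ preserves $\bh$ and $\Tr$, so it fixes $D$ and $e$.

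Suppose that some representation $V$ has $\uprho_V\neq\I$. Then $\uprho_V$ is not scalar, so the ratio $r$ of its largest and smallest eigenvalue exceeds $1$. For $m\in\NN$ let $U=(V\tens\overline V)^{\tens m}$. The $\uprho$-operators are multiplicative under tensor products, and conjugation inverts their spectra (\cite[Section 1.4]{NT}). So the extreme eigenvalues of $\uprho_U$ are $r^{m}$ and $r^{-m}$, and we may order the basis so that $\uprho_1=r^m$.

Since $\sum_kU_{k,1}^*U_{k,1}=\I$, there is $k$ with $x_m=U_{k,1}e\neq0$. By \eqref{eqST} we have $D^{\ii t}x_m=(\uprho_k\uprho_1\|D\|)^{\ii t}x_m$, so the range of $x_m$ consists of eigenvectors of $D$ with eigenvalue $\uprho_k\uprho_1\|D\|\geq\|D\|$. This forces $\uprho_k=r^{-m}$ and $x_m\in e\B(\sK)e$. Using \eqref{eqST} once more we get $\tau_t(x_m)=r^{-2\ii mt}x_m$. The elements $x_1,x_2,\dotsc$ of the finite-dimensional space $e\B(\sK)e$ are thus linearly independent, which is absurd.

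Therefore all $\uprho$-operators are trivial, and so is $\sigma^\bh$. Then $D$ is a non-zero scalar of trace class, and $\dim\sK<\infty$.
\end{proof}

In particular, if $\Linf(\GG)$ is a factor of type $\mathrm{I}$ then it is a matrix algebra and coincides with $\Pol(\GG)$. The counit is then a character of this matrix algebra, so $\GG$ is trivial.

\end{document}
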